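\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}
\newtheorem{MainTheorem}[Theorem]{Main Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{On the Milnor fibration for $P(f(z),\bar g(z))$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{mixed function, Jacobian quotient, Thom regularity, monodromy}
\subjclass[2020]{32S55, 32S60, 14J17}

\begin{abstract}
Let $f,g$ be arbitrary holomorphic map germs on $(\C^n,0)$ and let
$P(u,\bar v)$ be a polynomial of bidegree $(p,q)$. We attach to $(f,g)$ a
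finite set $Q$ of rational numbers. If $q/p\notin Q$, then for almost every
$P$ the mixed function $P(f,\bar g)$ has an isolated critical value and
satisfies Thom's condition, and its Milnor monodromy is quasi-unipotent.
The condition $q/p\notin Q$ is also necessary when $p,q\ge2$, and for all
$p,q$ when $f,g$ are functions. No assumption is made on the singularities
or on the Newton boundaries. We also treat the spherical fibration, and we
determine the holomorphic vector fields whose hermitian product with a
generic linear vector field has a Milnor fibration.
\end{abstract}
\maketitle

\section{Jacobian quotients of a pair of mappings}

\subsection{Introduction}
Let $f=(f_1,\dots,f_k)$ and $g=(g_1,\dots,g_l)$ be non-constant holomorphic
mappings on a small ball $U\subset\C^n$, $n\ge2$, with $f(0)=0$ and $g(0)=0$.
For $p,q\ge1$, let $\mathcal P_{p,q}$ be the space of polynomials
$P(u,\bar v)$ on $\C^k\times\C^l$ which are homogeneous of degree $p$ in $u$
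and of degree $q$ in $\bar v$. We study the mixed function
\[
H(z,\bar z)=H_P(z,\bar z):=P(f(z),\bar g(z)).
\]
This class contains the products $f^p\bar g^q$ (for $k=l=1$), the strongly
mixed homogeneous polynomials (for $f=g=z$), and the hermitian products
$\sum a_{ij}f_i\bar g_j$ (for $p=q=1$).

Put $V(H)=H^{-1}(0)$. We call $H\not\equiv0$ \emph{regular} if, near the
origin, it has no critical point outside $V(H)$ and $V(H)$ has a subanalytic
stratification satisfying Thom's $a_f$-condition. This condition says that
every limit of tangent spaces of non-zero fibers contains the tangent space
of the stratum at the limit point. A regular $H$ has a tubular Milnor
fibration
\[
H:B_r\cap H^{-1}(D_\delta^*)\to D_\delta^*,\qquad 0<\delta\ll r\ll1,
\]
where $B_r$ is the closed ball and $D_\delta^*$ is the punctured disk. If
$H/|H|:S_r\setminus V(H)\to S^1$ is a locally trivial fibration on all small
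spheres $S_r$, it is called the spherical Milnor fibration.

The basic problem is to decide when $H$ is regular. For $f\bar g$ with $n=2$
and $f,g$ coprime, Pichon and Seade \cite{PS} showed that this happens exactly
when $1$ is not a Jacobian quotient of $(f,g)$ in the sense of \cite{LMW}.
In higher dimensions, Parameswaran and Tib\u ar \cite{PT} characterized the
isolatedness of the critical value of $f\bar g$. They posed the problem of
finding sharp conditions for Thom's condition, and gave a sufficient one.
A criterion for the tubular fibration when $n=3$ is given in \cite{FM}. Oka
proved regularity under a multiplicity condition, first for isolated
singularities \cite{O1} and then for locally tame Newton non-degenerate pairs
\cite{O2}. Hermitian products of vector fields were introduced into the
subject by Seade \cite{Se}. The results known to us for $k,l\ge2$ concern
special families, such as those of \cite{RSV} and \cite{O3}.

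In this paper we extend the criterion of Pichon and Seade to all $n,k,l$ and
to arbitrary $f,g$ (Main Theorem \ref{main}). Sufficiency is proved in \S2
and necessity in \S3. The spherical fibration and vector fields are treated
in \S4, and the monodromy in \S5. We shrink $U$ whenever necessary.

\subsection{Resolution and transversal polynomials}
Put $U^\circ=\{z\in U\mid f(z)\ne0,\ g(z)\ne0\}$. Fix a proper modification
$\pi:X\to U$ with $X$ smooth, biholomorphic over $U^\circ$, such that the
ideals $(f_1,\dots,f_k)$, $(g_1,\dots,g_l)$ and $(z_1,\dots,z_n)$ become
invertible and $\pi^{-1}(U\setminus U^\circ)=\bigcup E_i$ is a simple normal
crossing divisor with finitely many components. Let $m_i,n_i$ be the
multiplicities of the first two ideals along $E_i$. Near a point $b\in X$,
number the components through $b$ as $E_i=\{t_i=0\}$, $1\le i\le r$. Then
$f=t^m\tilde f$ and $g=t^n\tilde g$ in multi-index notation, where
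$\tilde f,\tilde g$ do not vanish. Thus
\begin{equation}\label{local}
H\circ\pi=s\cdot\prod_{i=1}^r t_i^{pm_i}\,\bar t_i^{\,qn_i},\qquad
s=P(\tilde f,\bar{\tilde g}).
\end{equation}
We call $P$ \emph{transversal} if, at each $b\in\pi^{-1}(0)$ with $s(b)=0$,
the restriction of $s$ to $\{t_1=\dots=t_r=0\}$ is a submersion to $\C$. The
same then holds over a neighborhood of the origin. The linear map
$P\mapsto s(b)$ is onto for every $b$. By Sard's theorem and the compactness
of $\pi^{-1}(0)$, \emph{the transversal polynomials form an open subset of
full measure in $\mathcal P_{p,q}$}. If $k=l=1$, every $P\ne0$ is transversal.

\subsection{Jacobian quotients}
Let $M_k=\{u\otimes x\mid u,x\in\C^k,\ x\cdot u=1\}$ be the manifold of
matrices of rank one and trace one. It is a Zariski open subset of
$\PP^{k-1}\times\check\PP^{k-1}$. Put
\[
M=M_k\times M_l,\qquad \PP=\PP^{k-1}\times\PP^{l-1},\qquad N=k+l-2 .
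\]
Let $W^\circ\subset U^\circ\times M\times\C^*\times\C^n$ be the set of points
$(z,\mu,\kappa,\xi)$ with
\[
\mu=(f(z)\otimes x,\ g(z)\otimes y),\qquad
\xi\,dz=x\cdot df-\kappa\,y\cdot dg,
\]
where $x\cdot f(z)=y\cdot g(z)=1$. It is a connected complex manifold of
dimension $n+N+1$. Let $W$ be its closure in
$U\times M\times\C^*\times\C^n$.

\begin{Definition}
A number $\kappa\in\C^*$ is a \emph{Jacobian quotient at} $a\in U\setminus
U^\circ$ if $W$ contains a point $(a,\mu,\kappa,\xi)$. Let $Q=Q(f,g)$ be the
set of those $\kappa$ which are Jacobian quotients at some point of every
neighborhood of the origin.
\end{Definition}

For $k=l=1$ these are the limits of $\kappa$ along sequences on which
$df/f-\kappa\,dg/g$ stays bounded. In that case $W$ is a slice of the variety
$W^\sharp$ from the theory of Bernstein--Sato ideals, and $Q$ corresponds to
its slopes \cite{BMM,Mai}. Our definition is modeled on that construction.

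We use the following chart of $M$. For $\mu=(u\otimes\hat x,v\otimes\hat y)$
with $u_1=v_1=1$, put
\[
w=(u_2,\dots,u_k,v_2,\dots,v_l),\qquad
\eta=(\hat x_2,\dots,\hat x_k,-\kappa\hat y_2,\dots,-\kappa\hat y_l).
\]
Then $w$ is a chart of $\PP$, and for fixed $\kappa$ the pair $(w,\eta)$ is a
chart of $M$. Writing $f=f_1u$ and $g=g_1v$, the equation of $W^\circ$ becomes
\begin{equation}\label{form}
\xi\,dz-\eta\,dw=d\log f_1-\kappa\,d\log g_1 .
\end{equation}
Linear changes of coordinates in $\C^k$ and $\C^l$ give the other charts.
They change $\eta\,dw$ by a closed form, so $d\eta\wedge dw$ is a symplectic
form on $M$.

\begin{Lemma}\label{finite}
If $\kappa$ is a Jacobian quotient at $a$, then $f(a)=0$, $g(a)=0$ and
$\kappa=m_i/n_i$ for some $i$. In particular $Q$ is a finite set of positive
rational numbers.
\end{Lemma}
\begin{proof}
Take a sequence in $W^\circ$ converging to $(a,\mu,\kappa,\xi)$. We may assume
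that its lift to $X$ converges to a point $b$. Then $b$ lies on some $E_i$.
The vectors $t^mx$ and $t^ny$ are bounded along the sequence, so
\[
\pi^*(\xi\,dz)=\sum_{i=1}^r(m_i-\kappa n_i)\frac{dt_i}{t_i}+O(1).
\]
The left side is bounded. Hence $m_i=\kappa n_i$ in the limit. As
$(m_i,n_i)\ne(0,0)$, both numbers are positive.
\end{proof}

We may therefore assume that every Jacobian quotient at a point of $U$
belongs to $Q$.

\begin{MainTheorem}\label{main}
Let $f,g$ be arbitrary as above.
\begin{enumerate}
\item Assume $q/p\notin Q$. Then $H_P$ is regular for every transversal $P$.
It has a tubular Milnor fibration, and all eigenvalues of its monodromy are
roots of unity.
\item Assume $q/p\in Q$, $p\ge\min(2,k)$ and $q\ge\min(2,l)$. Then there is a
non-empty open subset of $\mathcal P_{p,q}$ in which almost every $P$ gives
a non-regular $H_P$.
\end{enumerate}
\end{MainTheorem}

\begin{Corollary}
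{\rm(1)} For any two function germs $f,g$ as above, $f^p\bar g^q$ is regular
if and only if $q/p\notin Q(f,g)$.

{\rm(2)} Assume $f^{-1}(0)=g^{-1}(0)=\{0\}$ and $p,q\ge2$. Then almost every
$H_P$ has an isolated critical point if and only if $q/p\notin Q(f,g)$.
\end{Corollary}

For (2), note that $H_P$ is a submersion along $V(H_P)\setminus\{0\}$ when
$P$ is transversal.

\begin{Remark}
The theorem leaves undecided only finitely many bidegrees, namely those with
$q/p\in Q$ and $p=1<k$ or $q=1<l$. Both answers occur there (Theorem
\ref{fields}). Part (2) is about regularity. It does not exclude a fibration
without Thom's condition; see Example \ref{ex}.
\end{Remark}

\subsection{Examples}
Lemma \ref{finite} bounds $Q$ from above. Here is a lower bound. Let
$Y\subset U\times\PP$ be the closure of the graph of
$([f],[g]):U^\circ\to\PP$, and let $\tilde Y$ be its normalization.

\begin{Proposition}\label{rees}
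Let $E$ be a prime divisor of $\tilde Y$ whose image contains the origin.
Assume that $f,g$ have multiplicities $m_E,n_E>0$ along $E$. Then
$m_E/n_E\in Q$. If all $f_i,g_j$ are monomials, $Q$ has no other elements.
\end{Proposition}
\begin{proof}
Let $E=\{t=0\}$ near a general point. There $(z,w)$ is an immersion on $E$.
So the components of \eqref{form} along the levels of $t$ can be solved for
$(\xi,\eta)$, holomorphically in $(t,\kappa)$. The $dt$-component then reads
$m_E-\kappa n_E=t\,h(t,\kappa)$ with $h$ holomorphic. It has a solution
$\kappa(t)$ tending to $m_E/n_E$. This proves the first assertion.

In the monomial case $\tilde Y$ is toric. Consider a sequence defining a
Jacobian quotient $\kappa$. We may assume that it converges in $\tilde Y$ to
a point of a toric divisor $E$ with $(m_E,n_E)\ne(0,0)$. Let $R$ be the weight
vector of $E$. The vector field $\vartheta=\sum R_jz_j\partial/\partial z_j$
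tends to $0$ along the sequence. We have $\sum x_if_i=1$, and $x_if_i\to0$
whenever the $R$-degree of $f_i$ exceeds $m_E$. Hence
$x\cdot df(\vartheta)\to m_E$. Likewise $y\cdot dg(\vartheta)\to n_E$, and so
$m_E=\kappa n_E$.
\end{proof}

Thus for monomials $Q$ is read off from the facets of the Newton polyhedron
of the ideal $(f_ig_j)$.

\begin{Example}\label{ex}
1. Let $f=z_2(z_1+z_3^2)$ and $g=z_1$. At points with $z_3=0$ we have
$df/f-dg/g=dz_2/z_2$. So $1$ is a Jacobian quotient at $(0,z_2,0)$ for
$z_2\ne0$, and $f\bar g$ is not regular. This is Parusi\'nski's example. It
still has a tubular fibration \cite{PT}.

2. Let $f=z_1^2-z_3z_2^2$ and $g=z_2$. The mapping $(f,g)$ has no Thom
stratification; see \cite{PT}. If $\xi_1=2z_1/f$ is bounded, then
$z_1^2/f\to0$ and $z_2\xi_2\to2-\kappa$. So $\kappa=2$, and this value is
attained along $z_1=0$. Therefore $f^p\bar g^q$ is regular exactly when
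$q\ne2p$.
\end{Example}

\section{Isolatedness of the critical value and the tubular fibration}

\subsection{The logarithmic gradient}
Outside $V(H)$ put $\alpha=\partial\log H$ and $\beta=\partial\log\bar H$, so
that $d\log H=\alpha+\bar\beta$. For $c\in\C$ put
$\omega_c=c\alpha+\bar c\beta$. Then $\Re\,\omega_c=\Re(c\,d\log H)$. A point
is critical if and only if $\omega_c=0$ there for some $c\ne0$.

Let $L_P\subset M$ be the set of points $(u\otimes x,v\otimes y)$ with
\[
P(u,\bar v)\ne0,\qquad x=\frac{\partial_uP}{pP},\qquad
y=\frac{\partial_v\bar P}{q\bar P}.
\]
By Euler's identity it is a real analytic section of $M\to\PP$ over
$\{P\ne0\}$. Taking these $x,y$ at $(u,v)=(f(z),g(z))$, we get
\begin{equation}\label{ab}
\alpha=p\,x\cdot df,\qquad \beta=q\,y\cdot dg.
\end{equation}

\begin{Lemma}\label{grad}
Let $P$ be transversal and let $a\in V(H)$ be close to the origin. If $q/p$
is not a Jacobian quotient at $a$, then
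$\min_{|c|=1}\|\omega_c(z)\|\to\infty$ as $z\to a$.
\end{Lemma}
\begin{proof}
Suppose that $\omega_{c_\nu}(z_\nu)$ is bounded, where $|c_\nu|=1$ and
$z_\nu\to a$. We may assume that $c_\nu$ converges and that the lifts of
$z_\nu$ converge to $b\in X$.

Assume $s(b)=0$. By transversality there are smooth real vector fields near
$b$ with
\begin{equation}\label{theta}
\vartheta_1s=1,\qquad \vartheta_2s=i,\qquad
\vartheta_1t_j=\vartheta_2t_j=0\quad(j\le r).
\end{equation}
By \eqref{local}, $\Re\,\omega_c$ takes the values $\Re(c/s)$ and $-\Im(c/s)$
on them. These cannot both be bounded.

Assume $s(b)\ne0$. Then $a\notin U^\circ$, and the points of $L_P$ over
$([f(z_\nu)],[g(z_\nu)])$ converge in $M$. By \eqref{ab},
\[
\omega_c=cp\,(x\cdot df-\kappa\,y\cdot dg),\qquad
\kappa=-\frac{\bar c\,q}{c\,p}.
\]
We obtain a Jacobian quotient at $a$ of absolute value $q/p$. By Lemma
\ref{finite} it equals $q/p$, a contradiction.
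\end{proof}

\subsection{Thom's $a_f$-regularity}
The conclusion of Lemma \ref{grad} is a form of Massey's strong
\L ojasiewicz inequality \cite{Ma}. The next argument goes back to Hamm and
L\^e \cite{HL}. We state it in the generality needed in \S5.

\begin{Lemma}\label{thom}
Let $G$ be a subanalytic analytic submanifold of an open set $O\subset\R^m$,
and put $V=\bar G\setminus G$. Let $H:O\to\C$ be real analytic, zero on $V$ and
nowhere zero on $G$. Assume that
$\min_{|c|=1}\|\Re(c\,d\log H)|_{T_zG}\|\to\infty$ as $z$ tends to any point
of $V$. Then $H|_G$ is a submersion near $V$, and $V$ has a subanalytic
stratification satisfying Thom's condition. At each point of $V$, $H|_G$ has
a tubular fibration with compact fibers, independent of the small radii.
\end{Lemma}
\begin{proof}
The first assertion is clear. Let $C$ be the set of limits $(a,\zeta)$,
$a\in V$, of pairs $(z,\zeta_z)$, where $z\in G$ and the covector $\zeta_z$
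annihilates the tangent space of the fiber of $H|_G$. It is closed, conic and
subanalytic. On $T_zG$ we have $\zeta_z=\Re(c\,d\log H)$ for some $c\in\C$,
and the assumption gives $c\to0$.

Take an analytic arc $(a(\tau),\zeta(\tau))$ in $C$. We use curve selection
and Puiseux's theorem with a parameter \cite{Paw}. Near a general $\tau$, the
arc is the limit for $t\to+0$ of a family of such pairs with $z(\tau,t)$
analytic. Moreover $H(z(\tau,t))=t^eh(\tau,t)$, where $h$ does not vanish.
Therefore
\[
\zeta(a'(\tau))=\lim_{t\to0}\Re(c\,\partial_\tau h/h)=0 .
\]
So $C$ is isotropic. By \cite[Corollary 8.3.22]{KS}, a closed conic
subanalytic isotropic set is contained in the union of the conormal bundles
of a subanalytic stratification. This is Thom's condition.

Small spheres about a point of $V$ are transverse to the strata. Hence, for
$0<r'<r\ll1$, all spheres with radius in $[r',r]$ are transverse to the
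fibers over sufficiently small non-zero values. Ehresmann's theorem gives the
last assertion.
\end{proof}

Apply Lemmas \ref{grad} and \ref{thom} with $G=U\setminus V(H)$. This proves
part (1) of the Main Theorem, except for the eigenvalues, which are treated
in Theorem \ref{qu}.

\section{Necessity of the condition}

In this section we assume the hypotheses of part (2), and we put
$\kappa_0=q/p$. A boundary point of $W$ only gives approximate critical
points. We will produce exact critical points of $H$ on a family of slices.

The varieties below are defined by equations which are algebraic in
$(\mu,\kappa,\xi)$. Their closures in
$U\times\PP\times\check\PP\times\PP^1\times\PP^n$ are therefore analytic and
proper over $U$. We call these their \emph{completions}. We take $u_1,v_1$ to
be general linear forms, so that the chart meets each irreducible set under
consideration.

\subsection{The boundary of $W$}
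In the chart, $W\setminus W^\circ$ is defined in $W$ by $f_1g_1=0$. So it has
pure dimension $n+N$. By Lemma \ref{finite}, $\kappa$ is locally constant on
it. Let $D$ be the part where $\kappa=\kappa_0$.

Consider a holomorphic map from a polydisk with first coordinate $t$ to $W$,
which sends $\{t\ne0\}$ into $W^\circ$ and $\{t=0\}$ into $D$. Then $f_1$ and
$g_1$ are units times $t^{e_1}$ and $t^{e_2}$, with $e_1+e_2>0$. The residue
of \eqref{form} gives
\begin{equation}\label{orders}
pe_1=qe_2>0 .
\end{equation}
Hence $\phi=f_1^p/g_1^q$ is a unit. Restrict \eqref{form} to the levels of
$t$ and let $t\to0$. We get
\begin{equation}\label{exact}
\xi\,dz-\eta\,dw=\tfrac1p\,d\log\phi\qquad\text{on }\{t=0\}.
\end{equation}
This applies to the normalization of $W$ at a general point over $D$. Thus
$D\subset T^*U\times M$ is Lagrangian for $d\xi\wedge dz-d\eta\wedge dw$.

\subsection{A polar variety}
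Let $Z\subset U$ be the image of the completion of $D$. It is analytic, and it
contains $0$ because $\kappa_0\in Q$. Put $d=\dim_0Z$. Choose linear
coordinates $z=(z',z'')\in\C^d\times\C^{n-d}$ such that $z'$ has finite
fibers on $Z$. Write $\xi=(\xi',\xi'')$ accordingly.

\begin{Lemma}\label{polar}
There is an irreducible component $\Gamma$ of $W\cap\{\xi''=0\}$, not
contained in $W\setminus W^\circ$, and an irreducible hypersurface
$\Delta\subset\Gamma\cap D$ of $\Gamma$ with the following properties.
The dimension of $\Delta$ is $N+d$, and its completion has a point over the
origin. At a general point of $\Delta$, $z'$ is a submersion and $(z',\mu)$
is an immersion.
\end{Lemma}
\begin{proof}
By Sard's theorem the following holds for almost every $a\in\C^d$. Each
irreducible component $K$ of $D\cap\{z'=a\}$ has dimension $n+N-d$, and at a
general point $o$ of $K$ the space $D$ is smooth and $z'$ is a submersion.

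Near $o$, the projection $z$ maps $D$ onto a $d$-dimensional manifold, which
is a graph over $z'$. So $z$ is constant on $K$. Let $\mathcal N\subset\C^n$
be the conormal space of this manifold at $z(o)$. Regard it as a space of
vectors in the $\xi$-direction. It is symplectically orthogonal to $TD$ at
the points of $K$ near $o$. As $D$ is Lagrangian, $\mathcal N$ is tangent to
$D$, and hence to $K$, at these points. Since $K$ is closed and irreducible,
it is invariant under all translations by $\mathcal N$. The map
$\xi'':\mathcal N\to\C^{n-d}$ is an isomorphism. Therefore
\[
K\cong K^0\times\mathcal N,\qquad K^0=K\cap\{\xi''=0\},\qquad \dim K^0=N.
\]
A vector of $T_oK$ killed by $d\mu$ has only a $\xi$-component. It is
orthogonal to $T_oD$, so it lies in $\mathcal N$. Hence $\mu$ is generically
an immersion on $K^0$.

It follows that the image of the completion of $D\cap\{\xi''=0\}$ contains
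the $d$-dimensional components of $Z$. Choose a component $\Delta$ of
$D\cap\{\xi''=0\}$ whose completion has a $d$-dimensional image containing
$0$. It is cut out of $D$ by $n-d$ equations, so $\dim\Delta\ge N+d$. Almost
all of its fibers over $z'$ lie in unions of sets $K^0$. So
$\dim\Delta=N+d$, and $(z',\mu)$ is generically an immersion on $\Delta$.

Let $\Gamma$ be a component of $W\cap\{\xi''=0\}$ containing $\Delta$. Its
dimension is at least $N+d+1$. So it is not contained in $D$, and hence not
in $W\setminus W^\circ$. Then $\Delta$ is a component of its hypersurface
$f_1g_1=0$.
\end{proof}

Let $\tilde\Gamma$ be the normalization of the completion of $\Gamma$, and
let $\tilde\Delta\subset\tilde\Gamma$ be a prime divisor over the completion
of $\Delta$. Outside a proper analytic subset of $\tilde\Delta$, there are
local coordinates $(t,z',\sigma)\in\C\times\C^d\times\C^N$ on $\tilde\Gamma$
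such that $\tilde\Delta=\{t=0\}$ maps into $D$, the set $\{t\ne0\}$ maps into
$W^\circ$, and $\sigma\mapsto\mu(0,z',\sigma)$ is an immersion into the
chart. We call such points \emph{good}. On $\{t=0\}$, $z$ depends only on
$z'$. So \eqref{exact} gives
\begin{equation}\label{leaf}
p\,\eta\,dw+d\log\phi=0\qquad\text{on }\{t=0,\ z'=\text{const}\}.
\end{equation}
Thus the germ of $\sigma\mapsto\mu(0,z',\sigma)$ at a good point parametrizes
a Lagrangian germ in $M$. We call it the \emph{leaf} of the good point.

\subsection{Critical points on the slices}

\begin{Lemma}\label{bad}
Let $o$ be a good point. Assume that $L_P$ meets its leaf transversely at
$\mu(o)$. Then $H_P$ is not regular on any neighborhood of $z(o)$.
\end{Lemma}
\begin{proof}
By the implicit function theorem, the condition $\mu\in L_P$ defines a real
analytic function $\sigma=\sigma(t,z')$. We obtain points $z(t,z')\in U$. For
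$t\ne0$, the equation $\xi''=0$ and \eqref{ab} give
\begin{equation}\label{prop}
\alpha\equiv\rho\beta\pmod{dz'},\qquad \rho=p\kappa/q .
\end{equation}
Put $e=pe_1=qe_2$. By \eqref{orders}, $H(z(t,z'))=|t|^{2e}h(t,z')$, where $h$
is real analytic and does not vanish.

Fix $z'$. For small $\delta>0$, the level $|H|=\delta$ is a smooth closed
curve around $t=0$. On it $\arg H=\arg h$ is a single-valued function, so it
has a maximum. Let $\dot t\ne0$ be a tangent vector of the curve at the
maximum, and let $\dot z$ be its image. Then
$\alpha(\dot z)+\overline{\beta(\dot z)}=0$. By \eqref{prop},
$\alpha(\dot z)=\rho\beta(\dot z)$. Moreover
\[
\alpha(\dot z)=e\,\dot t/t+O(|\dot t|)\ne0 .
\]
Hence $|\rho|=1$. Choose $c$ with $\bar c/c=-\rho$. Then
$\omega_c=c(\alpha-\rho\beta)$ is a combination of the $dz'$.

Suppose that $H$ is regular near $z(o)$. Then $\omega_c\ne0$, which is already
a contradiction if $d=0$. If $d>0$, the tangent space of the fiber of $H$ at
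our point does not project onto $\C^d$ by $z'$. Letting $\delta\to0$, we find
a limit tangent space at $z(0,z')$ which does not project onto $\C^d$. This
holds for all $z'$ in an open set. But some open piece of the manifold
$\{z(0,z')\}$ lies in a single stratum, whose tangent space does project onto
$\C^d$. This contradicts Thom's condition.
\end{proof}

The next lemma is the only place where the bounds on $p,q$ are used.

\begin{Lemma}\label{test}
Let $\mu\in M$ and let $\Lambda\subset T_\mu M$ be a complex Lagrangian
subspace. Then there is $P_0\in\mathcal P_{p,q}$ such that $L_{P_0}$ passes
through $\mu$ transversely to $\Lambda$.
\end{Lemma}
\begin{proof}
The group $GL_k\times GL_l$ is transitive on $M$, so we may assume that $\mu$
is the point $w=\eta=0$. Take
\[
P_0=\Big(u_1^p+\sum_{i\ge2}a_iu_1^{p-2}u_i^2\Big)\,
\overline{\Big(v_1^q+\sum_{j\ge2}b_jv_1^{q-2}v_j^2\Big)} .
\]
Then $T_\mu L_{P_0}=\{\eta_i=\lambda_iw_i,\ 1\le i\le N\}$, and
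$\lambda\in\C^N$ can be chosen arbitrarily. The determinant of the forms
$\eta_i-\lambda_iw_i$ on $\Lambda$ is a polynomial in $\lambda$. Up to sign,
its coefficients are the determinants of the systems
$(w_i)_{i\in I},(\eta_i)_{i\notin I}$. On a Lagrangian subspace at least one
such system is a coordinate system. So the polynomial is not zero.
\end{proof}

\subsection{Passing to the origin}
There may be no good point over the origin. We need a set of polynomials
which works for good points arbitrarily close to it.

\begin{Lemma}\label{limit}
There are a holomorphic arc $a(\eps)$ in $U$ with $a(0)=0$ and a smooth
holomorphic family of non-empty Lagrangian submanifolds
$\Lambda_\eps\subset M$, $|\eps|\ll1$, with the following property. For
almost every pair $(\eps,\mu)$ with $\mu\in\Lambda_\eps$, the germ
$(\Lambda_\eps,\mu)$ is the leaf of a good point over $a(\eps)$.
\end{Lemma}
\begin{proof}
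Replace $\tilde\Delta$ by the closure of the graph of the meromorphic
function $\phi$. Choose a holomorphic arc $\gamma:\mathbb D\to\tilde\Delta$
such that $z(\gamma(0))=0$ and $\gamma(\tau)$ is good for $\tau\ne0$. Let $T$
be the irreducible component of
\[
\{(\tau,o)\in\mathbb D\times\tilde\Delta\mid z(o)=z(\gamma(\tau))\}
\]
containing the graph of $\gamma$. It is proper over $\mathbb D$. At its
general point $o$ is good and $(\tau,\sigma)$ are coordinates. So
$\dim T=N+1$.

Let $S\subset\mathbb D\times\PP\times\PP^1$ and
$S'\subset\mathbb D\times\PP$ be the images of $T$ by $(\tau,w,\phi)$ and
$(\tau,w)$. By \eqref{leaf}, $\dim S=\dim S'$. Over a dense Zariski open
subset of $S$, the covectors $\eta$ satisfying
\[
p\,\eta\,dw+d\log\phi\equiv0\pmod{d\tau}
\]
form an affine bundle $A$. It is a connected manifold of dimension $N+1$. By
\eqref{leaf}, the map $(\tau,\mu,\phi)$ sends $T$ locally biholomorphically
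into $A$ at a general point. The image of $T$ in
$\mathbb D\times\PP\times\check\PP\times\PP^1$ is analytic by properness, so
it contains $A$. Hence at almost every point of $A$, the level of $\tau$ gives
the leaf of a good point over $z(\gamma(\tau))$.

The hypersurface $S'\cap\{\tau=0\}$ is not empty. Take a prime divisor of the
normalization of $S$ which dominates one of its components. At a general
point of this divisor there are coordinates $(\eps,\varsigma)$ such that
$\tau=\eps^j$, the map $\varsigma\mapsto w(\eps,\varsigma)$ is an immersion,
and $\phi=\eps^i\phi_0$ with $i\in\mathbb Z$ and $\phi_0$ a unit. Put
$a(\eps)=z(\gamma(\eps^j))$ and
\[
\Lambda_\eps=\{(w(\eps,\varsigma),\eta)\mid
p\,\eta\,d_\varsigma w+d_\varsigma\log\phi_0=0\}.
\]
This is a smooth family of $N$-dimensional submanifolds, also at $\eps=0$.
They are Lagrangian because $\eta\,dw$ is closed on them. For $\eps\ne0$ they
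are open pieces of the levels of $\tau$ in $A$.
\end{proof}

\begin{proof}[Proof of part {\rm(2)} of the Main Theorem]
By Lemma \ref{test}, some $L_{P_0}$ meets $\Lambda_0$ transversely at a point.
For $(\eps,P)$ near $(0,P_0)$, $L_P$ meets $\Lambda_\eps$ transversely at a
nearby point $\mu(\eps,P)$. The projection $\{(\mu,P)\mid\mu\in L_P\}\to M$ is
$GL_k\times GL_l$-equivariant, so it is a submersion. Therefore
$(\eps,P)\mapsto(\eps,\mu(\eps,P))$ is a submersion to the total space of the
family. By Fubini's theorem, for almost every $P$ near $P_0$ and almost every
small $\eps$, Lemma \ref{bad} applies at a good point over $a(\eps)$. As
$a(\eps)\to0$, such an $H_P$ is not regular at the origin.
\end{proof}

\section{Spherical Milnor fibration}

\subsection{Existence and equivalence with the tubular fibration}
We use the following condition.

\smallskip\noindent
$(\ast)$ There is $\eps>0$ such that $\|z\|\,\|\omega_c(z)\|\ge\eps$ for all
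$|c|=1$ and all $z\notin V(H)$ near the origin.

\begin{Lemma}\label{sphere}
If $H$ is regular and satisfies $(\ast)$, it has a spherical Milnor fibration.
This fibration is equivalent to
$H/\delta:\{\|z\|<r,\ |H|=\delta\}\to S^1$.
\end{Lemma}
\begin{proof}
We claim that near the origin, a relation $\Re\,\omega_c=\lambda\,d\|z\|$ with
$\lambda\ge0$ and $|c|=1$ forces $\Re\,c>0$. Otherwise the Curve Selection
Lemma gives an analytic curve $(z(t),c(t))$ of such relations, with $z(0)=0$
and $\Re\,c(t)\le0$. Along it $d\log H/dt=e/t+O(1)$ with $e>0$. So
$\Re\,\omega_c(dz/dt)$ is bounded above. But this number equals
\[
\|\omega_c\|\,\frac{d\|z\|}{dt}\ge\eps\,\frac{d\log\|z\|}{dt}\to+\infty .
\]
This proves the claim.

The rest follows Milnor \cite{Mi}. The claim with $c=\pm i$ shows that
$\arg H$ is a submersion on $S_r\setminus V(H)$. By Thom's condition, $H$
fibers $S_r\cap\{0<|H|\le2\delta\}$ over $D^*_{2\delta}$. So the angular
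vector field of $S^1$ has a lift which preserves $|H|$ near $V(H)$. Its flow
is complete and trivializes $H/|H|$ locally. The same fibration near $V(H)$
gives a diffeomorphism $S_r\setminus V(H)\cong S_r\cap\{|H|>\delta\}$
preserving $\arg H$.

On the levels of $\arg H$, the forms $d\log|H|$ and $d\|z\|$ are non-zero. By
the claim they are never negative multiples of each other. A partition of
unity gives a vector field tangent to these levels along which both $|H|$ and
$\|z\|$ increase. Its flow carries $\{\|z\|<r,\ |H|=\delta\}$
diffeomorphically onto $S_r\cap\{|H|>\delta\}$.
\end{proof}

\begin{Lemma}\label{fail}
Let $P$ be transversal. Assume that
$\|z_\nu\|\,\|\omega_{c_\nu}(z_\nu)\|\to0$ with $|c_\nu|=1$, and that the
lifts of $z_\nu$ converge to $b\in\pi^{-1}(0)$. Then $s(b)\ne0$, and
$pm_i=qn_i$ for every $E_i$ through $b$.
\end{Lemma}
\begin{proof}
Let $\vartheta$ be a smooth real vector field near $b$ with
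$\vartheta t_j/t_j$ bounded for $j\le r$. The mapping $z\circ\pi$ is a
monomial in $t$ times a non-vanishing vector. So $\pi_*\vartheta=O(\|z\|)$,
and $\Re(c_\nu\,\vartheta\log H)\to0$. The fields \eqref{theta} now exclude
$s(b)=0$. Next take the radial and the angular field of the coordinate $t_i$.
For them $\vartheta\log H$ tends to $pm_i+qn_i$ and to
$\sqrt{-1}\,(pm_i-qn_i)$. The first limit gives $\Re\,c_\nu\to0$, and then the
second gives $pm_i=qn_i$.
\end{proof}

Following \cite{FM,O1}, we say that the \emph{multiplicity condition} holds
if $pm_i\ne qn_i$ for every $E_i\subset\pi^{-1}(0)$. These divisors cover
$\pi^{-1}(0)$. So the two lemmas give:

\begin{Theorem}\label{sph}
Assume that $q/p\notin Q$ and that the multiplicity condition holds. Then for
every transversal $P$, the tubular and the spherical Milnor fibrations of
$H_P$ exist and are equivalent. For given $f,g$, the assumptions hold for all
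but finitely many ratios $q/p$.
\end{Theorem}

\begin{Remark}
Let $f,g$ be functions such that $V(f)$, $V(g)$ and $V(f,g)$ are Newton
non-degenerate. We can take for $\pi$ a toric modification \cite{O4}. The
multiplicities are $(1,0)$, $(0,1)$ and the non-zero pairs $(d(R;f),d(R;g))$
of weighted orders. The tame Newton multiplicity condition of \cite{O2} says
that one Newton boundary lies in the union of the dilates of the other by
factors greater than $1$. It makes the two entries of each pair different.
So Lemma \ref{finite} and Theorem \ref{sph} give the fibration theorems of
\cite{O2} under this condition, without local tameness.
\end{Remark}

\subsection{Hermitian products of vector fields}
Let $\mathcal X\not\equiv0$ be a holomorphic vector field with
$\mathcal X(0)=0$. For an $n\times n$ matrix $B$ put
\[
\psi_B(z)=\langle\mathcal X(z),Bz\rangle .
\]
If $B$ is a positive definite hermitian matrix, $V(\psi_B)$ is the variety
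of contacts of $\mathcal X$ with the spheres of the metric $B$. The question
of which vector fields give a Milnor fibration in this way is studied in
\cite{Se,RSV}. For generic $B$ the answer depends only on the rank of the
linear part.

\begin{Theorem}\label{fields}
Let $\varrho$ be the rank of the linear part of $\mathcal X$.
\begin{enumerate}
\item Assume $2\varrho\le n$. For almost every $B$, and also for almost every
positive definite hermitian $B$, the function $\psi_B$ is regular and has
equivalent tubular and spherical fibrations. If the zero of $\mathcal X$ is
isolated, so is the critical point of $\psi_B$.
\item Assume $2\varrho>n$. For $B$ in a non-empty open set of matrices,
$\psi_B$ has no tubular fibration, even in the topological sense.
\end{enumerate}
\end{Theorem}
\begin{proof}
We have $f=\mathcal X$, $g=z$ and $p=q=1$. Write the linear part as
$\sum_{i\le\varrho}\ell_i(z)\mathbf e_i$, with independent linear forms
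$\ell_i$ and independent vectors $\mathbf e_i$. The quadratic part of
$\psi_B$ is
\[
\psi^{(2)}=\sum_{i=1}^\varrho\ell_i\,\overline{\ell_i'},\qquad
\ell_i'(z)=\langle Bz,\mathbf e_i\rangle .
\]
As $B$ varies, the $\ell_i'$ are arbitrary linear forms.

(1) The $2\varrho$ forms $\ell_i,\ell_i'$ are independent for $B$ outside a
proper complex algebraic set. Such a set meets the hermitian matrices in
measure zero. Transversality also holds for almost every positive definite
$B$. Indeed, at a zero of $s$ the vectors $\tilde f,\tilde g$ are linearly
independent, so $B\mapsto s$ maps the hermitian matrices onto $\C$, and
Sard's theorem applies. Fix $B$ with both properties.

Suppose that $(\ast)$ fails along $z_\nu\to0$. By Lemma \ref{fail} and
\eqref{local}, $|\psi_B|$ is comparable to $\|z\|^2$ along a subsequence. We
may assume $z_\nu/\|z_\nu\|\to z_0$. Then $\psi^{(2)}(z_0)\ne0$, and
$\|z_\nu\|\,d\log\psi_B(z_\nu)$ tends to $d\log\psi^{(2)}(z_0)$. So $z_0$ is a
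critical point of $\psi^{(2)}$ with non-zero value. This is impossible, since
the $2\varrho$ forms are independent. Thus $(\ast)$ holds.

In particular $\min_{|c|=1}\|\omega_c\|\to\infty$ at the origin. At the other
points of $V(\psi_B)$ we have $g\ne0$, so the same holds by Lemmas
\ref{finite} and \ref{grad}. Now Lemmas \ref{thom} and \ref{sphere} apply. The
last assertion follows from transversality.

(2) Take linear coordinates with $\ell_i=z_i$. Choose $B$ with
$\ell_i'=z_{\varrho+i}$ for $i\le n-\varrho$ and $\ell_i'=z_i$ for
$n-\varrho<i\le\varrho$. Then $\Re\,\psi_B$ has a non-degenerate critical point
of signature $(2\varrho,2n-2\varrho)$. The same is true for nearby $B$. Put
$G_\pm=B_r\cap\{\pm\Re\,\psi_B>0\}$. For small $r$ we have
\[
G_+\simeq S^{2\varrho-1},\qquad G_-\simeq S^{2n-2\varrho-1},
\]
where $S^{-1}$ is empty. These homotopy types differ.

Apply the Curve Selection Lemma to the ball and to the smooth hypersurface
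$\{\Re\,\psi_B=0\}\setminus\{0\}$. It gives a vector field on
$B_r\setminus V(\psi_B)$, tangent to this hypersurface, along which $\|z\|$
and $|\psi_B|$ increase. Its backward flow retracts $G_\pm$ onto
$G_\pm\cap\{|\psi_B|\le\delta\}$, which is the inverse image of a half disk.
If there were a tubular fibration, both $G_+$ and $G_-$ would be homotopy
equivalent to its fiber.
\end{proof}

If $\varrho\ge1$, Proposition \ref{rees} gives $1\in Q(\mathcal X,z)$. So
part (1) shows that the bounds on $p,q$ in the Main Theorem cannot be
dropped.

\section{Monodromy}

Let $F$ be the fiber of the tubular fibration and let $h$ be its monodromy.

\begin{Theorem}\label{qu}
If $q/p\notin Q$ and $P$ is transversal, every eigenvalue of $h$ on
$H^*(F;\C)$ is a root of unity.
\end{Theorem}

The proof uses Sabbah's Alexander complex \cite{Sa}. Step (b) is the familiar
purity of its support (compare \cite{BLSW}), which we need on a singular
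space.

\begin{proof}
Let $\lambda\in\C^*$ not be a root of unity. Let $\mathcal L_\lambda$ be the
pull-back by $H$ of the rank one local system on $\C^*$ with monodromy
$\lambda$. By the Wang sequence, it suffices to show that the tube has no
cohomology with coefficients in $\mathcal L_\lambda$.

The map $\pi$ factors through the space $Y$ of \S1.4. Write $j$ for the
inclusion of $U\setminus V(H)$ in $X$ or in $Y$. By proper base change, it
suffices to show that $Rj_*\mathcal L_\lambda$ has zero stalk at each point
$(0,w)\in Y$. Assume first that $P$ vanishes at $w$. At every point of $X$
above $(0,w)$, the function $s$ vanishes, and $(t_1,\dots,t_r,s)$ is part of a
real coordinate system. The loop around $s=0$ has monodromy $\lambda\ne1$. So
the stalks vanish on $X$, and hence at $(0,w)$.

Now assume that $P$ does not vanish at $w$, and work in a small neighborhood
of $(0,w)$ in $Y$. There $j$ is the inclusion of the complement of the
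hypersurface $V=\{f_1g_1=0\}$. For $\chi\in(\C^*)^2$, let $\mathcal M_\chi$ be
the pull-back by $(f_1,g_1)$ of the local system with monodromies
$\chi_1,\chi_2$. Then $\mathcal L_\lambda=\mathcal M_{(\lambda^p,\lambda^{-q})}$.
Let $\mathcal M$ be the universal such system over
$R=\C[\chi_1^{\pm1},\chi_2^{\pm1}]$, and put
$\mathcal K=(Rj_*\mathcal M)|_V$. This is a constructible complex of
$R$-modules with
\[
\mathcal K\otimes^L_R\C_\chi=(Rj_*\mathcal M_\chi)|_V .
\]
The set $\Sigma$ of those $\chi$ for which this complex is non-zero is a
finite union of supports of finitely generated $R$-modules. So it is
algebraic. It has three properties.

(a) $\Sigma\subset\bigcup_i\{\chi_1^{m_i}\chi_2^{n_i}=1\}$. Indeed, for all
other $\chi$ the stalks vanish on $X$.

(b) $\Sigma$ has no isolated point. Suppose that $\chi$ is isolated. Then the
localization of $\mathcal K$ at $\chi$ is a non-zero constructible complex over
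$\C$, on which the two generators of the maximal ideal act nilpotently. We get
$\mathcal K\otimes^L_R\C_\chi$ from it by taking their cones one after the other.
Each cone widens the range of the non-zero perverse cohomology by one. So the
lowest and the highest perverse degree of $(Rj_*\mathcal M_\chi)|_V$ differ by
at least two. But $V$ is a hypersurface, so $j_!\mathcal M_\chi[n]$ and
$Rj_*\mathcal M_\chi[n]$ are perverse \cite[\S10.3]{KS}. The cone of the map
between them lies in two consecutive degrees. This is a contradiction.

(c) $\Sigma$ does not contain the subtorus $C=\{(\zeta^p,\zeta^{-q})\}$. We
apply Lemma \ref{thom} to $f_1^p\bar g_1^q$ on $Y\setminus V$. If its
assumption failed, then along some sequence the form
$cp\,d\log f_1+\bar cq\,d\log g_1$, $|c|=1$, would be the restriction of a
bounded form in $dz$ and $dw$. By \eqref{form} this gives a Jacobian quotient
of absolute value $q/p$, which is excluded. So there is a tubular fibration
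with compact fiber at each point of $V$. By the Wang sequence, each of the
finitely many stalks of $\mathcal K$ contributes only finitely many points of
$C$ to $\Sigma$.

By (a) and (b), $\Sigma$ is a union of torsion translates of one-dimensional
subtori. By (c), $\Sigma\cap C$ consists of torsion points. Hence
$(\lambda^p,\lambda^{-q})\notin\Sigma$.
\end{proof}

Under the multiplicity condition, A'Campo's method \cite{AC} gives more. For
$E_i\subset\pi^{-1}(0)$ put $d_i=|pm_i-qn_i|$. Let $E_i^\circ$ be the
complement in $E_i$ of the other components and of $\{s=0\}$. The formula
below extends those of \cite{FM,O1}.

\begin{Theorem}
Under the assumptions of Theorem \ref{sph}, let $e$ be the least common
multiple of the $d_i$. Then $(h^e-1)^{\min(j+1,n)}=0$ on $H^j(F;\C)$, and
\[
\prod_j\det\big(1-th\,|\,H^j(F;\C)\big)^{(-1)^{j+1}}
=\prod_{E_i\subset\pi^{-1}(0)}(1-t^{d_i})^{-\chi(E_i^\circ)} .
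\]
\end{Theorem}
\begin{proof}
Map the infinite cyclic cover of $U\setminus V(H)$ defined by $\log H$ to
$X$. Let $\Psi^j$ be the higher direct images of the constant sheaf. There is
an $h$-equivariant spectral sequence
$H^i(\pi^{-1}(0),\Psi^j)\Rightarrow H^{i+j}(F;\C)$.

By \eqref{local}, the local complement of $V(H\circ\pi)$ at
$b\in\pi^{-1}(0)$ is homotopy equivalent to a torus of dimension at most $n$.
On its factors $H$ has the degrees $pm_i-qn_i$, together with one more degree
$1$ if $s(b)=0$. So the local cover is homotopy equivalent to a disjoint union
of tori of dimension at most $n-1$, which $h$ permutes cyclically by a
translation. Their number is the greatest common divisor of the degrees, which
divides $e$. Thus $h^e=1$ on $\Psi^j$, and $\Psi^j=0$ for $j\ge n$. This gives
the first assertion.

The $\Psi^j$ are locally constant on the strata cut out by the $E_i$ and by
$s=0$. These strata have even real dimension, so their Euler characteristics
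with and without compact supports agree. The Lefschetz number of a power of
$h$ is the sum of the local Lefschetz numbers, weighted by these Euler
characteristics. The local numbers vanish unless the tori are points, that
is, unless $b$ lies in some $E_i^\circ$. In that case $h$ permutes $d_i$
points cyclically. The formula follows.
\end{proof}

\end{document}
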